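\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4,parskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Dpst}{D_{\mathrm{pst}}}

\begin{document}

\begin{center}
\LARGE{\textbf{On the levels of modular Calabi-Yau threefolds and the finiteness of modular fibre products}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.7cm}
\begin{small}
Abstract. We prove that, for any two semi-stable rational elliptic surfaces over $\Q$, only finitely many of their twisted fibre products over $\Q$ contain a newform of weight 4 in their middle cohomology. The method applies to every family of Calabi-Yau varieties, over a base of any dimension. It bounds the product of the Steinberg primes of a newform occurring in a fibre by a power of the logarithm of the product of the bad primes. The main tool is a $p$-adic analogue of the local monodromy theorem for direct summands of integral cohomology. The global results also use the recent zero-free half-plane for Dedekind zeta functions.
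\end{small}

\section{Introduction}

Rigid Calabi-Yau threefolds over $\Q$ are modular \cite{GY}, and many non-rigid ones are known whose third cohomology contains the Galois representation of a newform of weight 4 (cf. \cite{Me}). It is not understood which newforms arise in this way, or even which primes can divide their levels. Sch\"utt \cite{S} obtained the prime 11 from fibre products of two rational elliptic surfaces, where one projection may be twisted by an automorphism of $\PP^1$. There, as in the work of Hulek and Verrill \cite{HV}, the newform is split off by explicit ruled surfaces. The cohomology can also split for no visible reason, as at the rank two attractor points of Candelas, de la Ossa, Elmi and van Straten \cite{COES} (see also \cite{Du}), who suggest that such points lie on a proper subvariety of the base. On a curve, the rational points of this kind are controlled by the open image theorem of Cadoret and Tamagawa \cite{CT}. That theorem rests on the Mordell conjecture, and its analogue for bases of higher dimension is open.

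In this paper we prove finiteness for the three-dimensional families of twisted fibre products. \emph{For any two semi-stable rational elliptic surfaces over $\Q$, there are only finitely many twists $g\in\PGL_2(\Q)$ such that a newform of weight 4 occurs in the fibre product} (Theorem 8). Here ``occurs'' means that the $p$-adic representation of the newform is a subrepresentation of $\HH^3$ for every $p$. Nothing is assumed about the origin of the splitting or about the reduction at any prime. Each pair of surfaces therefore yields only finitely many newforms, and only finitely many primes in their levels.

The method applies to an arbitrary family of varieties with geometric genus one. \emph{If a newform $f$ occurs in a rational fibre, and $\Delta$ is the product of the bad primes of that fibre, then the product of the Steinberg primes of $f$ is at most $C(\log 3\Delta)^C$}, where $C$ depends only on the family (Theorem 7). For a form of weight 4 and squarefree level, this bounds the level itself. Sch\"utt drew attention to an example with a bad prime that seemed to be missing from the level. Our bound shows that this phenomenon is unavoidable for large squarefree levels: in any family, only finitely many such newforms occur in fibres all of whose bad primes divide the level.

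The new ingredient is local. Over a complex disc, the nilpotence order of the monodromy is bounded by the number of consecutive non-zero Hodge numbers (\cite{Kz}, \cite{Sd}). The $p$-adic analogue is false, as a newform of weight 4 and level $p$ shows. We prove that in a given family it becomes true, for all large $p$, if one considers \emph{direct summands of the integral cohomology} (Theorem 3). Consequently every large Steinberg prime of $f$ is a prime of congruence between $f$ and the rest of the cohomology. So is every large prime at which the fibre acquires a node or degenerates at infinite distance (Theorem 5).

Congruence primes are then bounded by one well-chosen Frobenius element, following an idea of Serre \cite{Se}. This step needs a half-plane $\mathrm{Re}\,s>\theta$, $\theta<1$, in which no Dedekind zeta function vanishes. Such a half-plane was recently obtained by B.~Liu \cite{Li}, extending \cite{OA}. Since these are preprints, we point out that they enter only through Proposition 6 and its consequences, Theorems 7 and 8. The generalized Riemann hypothesis would serve equally well there.

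\section{The construction}

Let $Y$ and $Y'$ be relatively minimal rational elliptic surfaces with section over $\Q$ whose singular fibres are all semi-stable. Denote their sets of cusps by $A,A'\subset\PP^1(\bar\Q)$. Each set has at least four elements \cite{Be}. For $g\in\PGL_2$ we form Schoen's fibre product \cite{Sc}
\[
W_g=(Y,pr)\times_{\PP^1}(Y',g\circ pr').
\]
The relative dualizing sheaves of $Y$ and $Y'$ are pull-backs of $\cO(1)$, so $W_g$ has trivial dualizing sheaf. Its only singularities are ordinary double points above $A\cap g(A')$. Blowing them up gives a smooth projective threefold $\tilde W_g$ with $h^{3,0}=1$.

By a \emph{family} we mean a smooth projective morphism $\cX\to B$ with geometrically connected fibres $X_b$, where $B$ is a locally closed subvariety of a projective space over $\Q$. A variety is of \emph{Calabi-Yau type} if it is smooth, projective and geometrically connected of dimension $n\geq2$ with $h^{n,0}=1$. We use the same term for families of such varieties. By generic smoothness, $\PGL_2\subset\PP^3$ is a finite union of subvarieties over each of which the $\tilde W_g$ form a family. Two kinds of degeneration will matter.

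\subsection{Degenerations at infinite distance}

Consider a family of Calabi-Yau type and a closed $\Q$-subvariety $Z$ of the projective space containing $B$. Take a holomorphic disc whose centre maps to $Z$, whose other points map to $B$, and on which the monodromy of $\HH^n$ is unipotent. The line bundle $F^n$ extends to a subbundle of Deligne's canonical extension. We say that $Z$ lies \emph{at infinite distance} if, for every such disc, a generator of this subbundle has unbounded Hodge norm near the centre (cf. \cite{Wa}).

We claim that the quadric $Z=\{\det=0\}\subset\PP^3$ has this property for the fibre products. On a disc with parameter $s$, write $g=\gamma\cdot\mathrm{diag}(\varepsilon,1)\cdot\gamma'$, where $\varepsilon=s^v$ with $v\geq1$, and $\gamma,\gamma'$ are holomorphic and invertible at $0$. This gives coordinates $t,t'$ on the two base lines, holomorphic in $s$, in which the gluing is $tt'=\varepsilon$. Let $\omega$ and $\omega'$ be the relative 1-forms vanishing at $t=\infty$ and $t'=\infty$, respectively. Then
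\[
\Omega_s=\frac{dt}{t}\wedge\omega\wedge\omega'
\]
generates the dualizing sheaf. Write the Hodge norm on the fibres of $Y$ as $\|\omega(t)\|^2=\mu(t)/(1+|t|^2)$, and define $\mu'$ in the same way. By semi-stability, $\mu$ and $\mu'$ are bounded below by a positive constant and have only logarithmic singularities, uniformly in $s$. Up to a constant factor,
\[
\|\Omega_s\|^2=\int_{\mathbb{C}}\mu(t)\,\mu'(\varepsilon/t)\,dm,
\qquad dm=\frac{|dt\wedge d\bar t|}{(1+|t|^2)(|t|^2+|\varepsilon|^2)}.
\]
The measure $dm$ is invariant under $t\mapsto\varepsilon/t$ and has total mass comparable to $\log(1/|\varepsilon|)$. It is at most $|\varepsilon|^{-2}$ times the Fubini-Study measure. H\"older's inequality therefore gives, for every $r>2$,
\[
\log(1/|\varepsilon|)\ll\|\Omega_s\|^2\ll_r|\varepsilon|^{-4/r}\log(1/|\varepsilon|).
\]
By Schmid's estimates \cite{Sd}, the norm of a generator of the extended $F^3$ lies between two powers of $\log(1/|s|)$. The quotient of $\Omega_s$ by this generator thus has neither a zero nor a pole at $s=0$. Hence the norm of the generator is unbounded, as claimed.

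\subsection{Nodal reduction}

Let $X$ be a threefold of Calabi-Yau type over $\Q$. We say that $X$ \emph{acquires a node} at $p$ if there is a proper flat $\Z_p$-scheme $\mathcal{W}$ with the following properties.
\begin{enumerate}
\item $X_{\Q_p}$ is a resolution of the generic fibre of $\mathcal{W}$ which is an isomorphism over the smooth locus.
\item Over the integers $\cO$ of a finite unramified extension of $\Q_p$, some point of $\mathcal{W}$ has completed local ring $\cO[[x,y,z,w]]/(xy-zw-\tau)$ with $0\neq\tau\in p\cO$.
\item A regular 3-form of $X$ generates the relative dualizing sheaf at this point.
\end{enumerate}

For all large $p$, the surfaces $Y$ and $Y'$ extend to smooth elliptic surfaces over $\Z_p$ with the same configuration of singular fibres. Their cusps are unramified and stay distinct, and each critical point above a cusp $a$ has a local equation $xy=t-a$ over an unramified extension.

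Represent $g\in\PGL_2(\Q)$ by a primitive integral matrix and suppose $p\nmid\det g$. Then the fibre product can be formed over $\Z_p$, again with trivial dualizing sheaf. It fails to be smooth only above congruent cusps $a\in A$ and $a'\in g(A')$, where its equation is $xy-zw=a'-a$. If $a\neq a'$, this is a node in the above sense. If $a=a'$ for all congruent pairs, blowing up the singular sections gives a smooth projective model of $\tilde W_g$. We have shown:

\textbf{Proposition 1.}\newline
The quadric $\{\det=0\}$ lies at infinite distance for the families formed by the $\tilde W_g$. For every prime $p$ beyond a bound depending only on $Y$ and $Y'$, and every $g\in\PGL_2(\Q)$, one of the following holds.
\begin{enumerate}[(a)]
\item $g$ reduces into this quadric modulo $p$.
\item $\tilde W_g$ acquires a node at $p$.
\item $\tilde W_g$ has good reduction at $p$, and distinct points of $A\cup g(A')$ stay distinct modulo every prime above $p$.
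\end{enumerate}

\section{The Galois representations}

\'Etale cohomology is always taken over an algebraic closure, and $\Frob_q$ denotes a geometric Frobenius element. Hodge-Tate weights are normalized to be the jumps of the Hodge filtration. A prime $q$ is \emph{good} for a variety if there is a smooth projective model over $\Z_q$, and \emph{bad} otherwise.

Let $X$ be an $n$-fold of Calabi-Yau type over $\Q$, with middle Betti number $b_n$. Let $f$ be a newform of weight $n+1$ with integer coefficients. Its two-dimensional representation $U_p$ over $\Q_p$ is irreducible and has Hodge-Tate weights $0$ and $n$. We say that $f$ \emph{occurs} in $X$ if $U_p$ is a subrepresentation of $\HH^n(X,\Q_p)$ for every prime $p$. This is the situation of the theorems in \cite{S}.

Suppose that $f$ occurs, and let $V_p$ be the orthogonal complement of $U_p$. If $U_p$ met $V_p$ non-trivially, it would be contained in it. Then $U_p$ and the quotient $\HH^n(X,\Q_p)/V_p\cong U_p^\vee(-n)$ would both contribute the weight $0$, although $h^{0,n}=1$. Hence
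\[
\HH^n(X,\Q_p)=U_p\oplus V_p,
\]
and the Hodge-Tate weights of $V_p$ lie between $1$ and $n-1$. In particular, at most one newform occurs in $X$.

Let $\Lambda_p$ be the image of $\HH^n(X,\Z_p)$ in $\HH^n(X,\Q_p)$. We call $p$ a \emph{congruence prime} if
\[
\Lambda_p\neq(\Lambda_p\cap U_p)\oplus(\Lambda_p\cap V_p).
\]
In that case the reductions of $U_p$ and $V_p$ have a common constituent.

For a good prime $q$, the characteristic polynomials $P_q$ and $Q_q$ of $\Frob_q$ on $U_p$ and $V_p$ have integer coefficients and do not depend on $p\neq q$. Their roots have absolute value $q^{n/2}$. Their resultant can be written as $R_q=G_1P_q+G_2Q_q$ with integral polynomials $G_1,G_2$. The operator $(G_2Q_q)(\Frob_q)$ preserves $\Lambda_p$ and equals $R_q$ times the projector onto $U_p$. This gives

\textbf{Lemma 2.}\newline
For every good prime $q$, all congruence primes divide $qR_q$, and $|R_q|\leq(4q^n)^{b_n}$.

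\section{The monodromy operator}

In this section $\cX\to B$ is any family, and we fix positive integers $n$ and $d$. We consider an extension $L/\Q_p$ of degree at most $d$, a point $b\in B(L)$, and a direct summand $T$ of the $\Z_p[\mathrm{Gal}(\bar L/L)]$-module $\HH^n(X_b,\Z_p)$. Let $N$ be the monodromy operator on Fontaine's module $\Dpst(T\otimes\Q_p)$. Our aim is to control $N$ by the Hodge-Tate weights of $T$, for all $p$ beyond a bound that is independent of $L$, $b$ and $T$.

If the family is of Calabi-Yau type with fibres of dimension $n$, we also fix a subvariety $Z$ at infinite distance. Otherwise $Z$ is empty.

\subsection{The semi-stable model}

By Noetherian induction we may assume that $B$ is irreducible, and we may shrink it. We apply the semi-stable reduction theorem conjectured in \cite{AK} and proved by Adiprasito, Liu and Temkin \cite{ALT}. It provides a smooth projective variety $B'$ over a number field $K$, generically finite over the closure of $B$, a strict normal crossings divisor $D=\bigcup D_i$ on $B'$, and a projective morphism $\pi:\cX'\to B'$ which is birational to the pull-back of $\cX$. The variety $\cX'$ is smooth, $\pi$ is smooth outside $D$, and $\pi^{-1}(D)$ has strict normal crossings. \'Etale locally $\pi$ is given by
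\[
t_i=\prod_{j\in J_i}x_j
\]
with disjoint sets $J_i$, where the coordinates $t_i$ on $B'$ include equations for the $D_i$.

After shrinking $B$, every $b$ lifts over an extension of bounded degree to a point of $B'\setminus D$ whose fibre maps birationally onto $X_b$. Then $\HH^n(X_b,\Z_p)$ is a direct summand of the cohomology of that fibre. A finite extension of $L$ changes neither the Hodge-Tate weights nor the nilpotence order of $N$. After increasing $d$, we may therefore work with $\pi$, and we denote the lifted point again by $b$.

Put $\cH=R^n\pi_*\Omega^\bullet_{\cX'/B'}(\log)$. By \cite[\S\S6, 7]{IKN}, the logarithmic Hodge sheaves of $\pi$ are locally free in all degrees, the Hodge spectral sequence degenerates, and $\cH$ is the canonical extension of its restriction to $B'\setminus D$. We write $F^\bullet$ for its Hodge filtration and $N_i$ for the nilpotent residue of its connection along $D_i$.

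\subsection{The gradings}

We claim that $B'$ has a finite partition into smooth locally closed strata $\Sigma$ of the following kind. Each stratum is contained in or disjoint from every $D_i$, and likewise for the preimage of $Z$. Moreover, with $I=\{i:\Sigma\subset D_i\}$:
\begin{enumerate}[(A)]
\item There is a grading $\cH|_\Sigma=\bigoplus_j\cH^j$ with $F^j=\bigoplus_{k\geq j}\cH^k$ and $N_i\cH^j\subset\cH^{j-1}$ for all $i\in I$.
\item There is a subbundle $\cK\subset\cH|_\Sigma$ whose fibre at every point contains the kernel of $\sum_{i\in I}v_iN_i$, for all positive integers $v_i$. If $\Sigma$ lies over $Z$, the map $F^n\to\cH|_\Sigma/\cK$ vanishes nowhere.
\end{enumerate}

Let $x$ be a complex point lying exactly on the $D_i$ with $i\in I$. By Schmid \cite{Sd} and Cattani-Kaplan \cite{CK}, the weight filtration $W_\bullet$ of $\sum v_iN_i$, centred at $n$, does not depend on the $v_i>0$. Together with $F^\bullet_x$ it defines a mixed Hodge structure on $\cH_x$, for which the $N_i$ have type $(-1,-1)$. Let $\Theta$ act as $j$ on the pieces of type $(j,*)$ in Deligne's splitting. Then
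\[
(\Theta-j)F^j\subset F^{j+1}\ \text{ for all }j,\qquad [\Theta,N_i]=-N_i\ \text{ for }i\in I.
\]
These are inhomogeneous linear equations for $\Theta$. Hence they are solvable over the residue field of every point of the scheme $B'$. The eigenspaces of any solution form a grading as in (A).

For (B) we take $\cK=W_n$. It is defined algebraically by $\sum N_i$ and contains all the kernels in question. If $x$ lies over $Z$, choose a disc through $x$, transversal to the $D_i$, whose other points lie over $B$. By Schmid's estimates, a section of $\cH$ on this disc whose value at $x$ lies in $W_n$ has bounded norm. A birational map does not change the regular $n$-forms or their norms. Since $Z$ is at infinite distance, we get $F^n_x\not\subset W_n$.

Both structures spread out from the generic point of any subvariety of $B'$ to a smooth dense open subset of it. The claim follows by Noetherian induction.

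We now spread out $\pi$, $D$, the Hodge sheaves, the smooth strata, the gradings and the subbundles $\cK$ over the integers of $K$, with finitely many primes inverted. We arrange that the strata still form a partition compatible with the $D_i$ and with $Z$, and that (A) and the non-vanishing in (B) persist. The statement about kernels will only be used in characteristic $0$. From now on $p$ is none of the inverted primes. We also require that $p$ is unramified in $K$, that the smooth fibres of $\pi$ have no $p$-torsion in their cohomology, and that $p-1>d(n+1)$.

\subsection{The Breuil module}

Let $k$ be the residue field of $L$, let $\cO$ be its ring of Witt vectors, and let $\varpi$ be a uniformizer of $L$. The point $b$ extends to an $\cO_L$-point of $B'$. Its reduction $\bar x$ lies in a stratum $\Sigma$. As $\Sigma$ is smooth, we can lift $\bar x$ to a point $x\in\Sigma(\cO)$.

Choose formal coordinates on $B'$ centred at $x$ which include the $t_i$, $i\in I$. Write their values at $b$ as power series in $\varpi$ over $\cO$ without constant term, and replace $\varpi$ by a variable $u$. If $v_i\geq1$ is the valuation of $t_i(b)$, we can do this so that $t_i$ becomes a unit times $u^{v_i}$. We obtain an arc
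\[
\beta:\mathrm{Spec}\,\cO[[u]]\to B',\qquad \beta(0)=x,\quad\beta(\varpi)=b.
\]
The residue of $\beta^*\cH$ at $u=0$ is the endomorphism $\nu=\sum_{i\in I}v_iN_i$ of the free $\cO$-module $M=\cH_x$.

The pull-back $\beta^*\cX'$ is log smooth over $\cO[[u]]$, with local equations $\prod_{j\in J_i}x_j=u^{v_i}$. It can be made semi-stable without a further base change. Indeed, the cells of its polyhedral complex have the form
\[
\prod_{i\in I}\Big\{(a_E):a_E\geq0,\ \sum_E a_E=v_i\Big\},
\]
where $E$ runs through the components of $\pi^{-1}(D_i)$ containing a given point. Order all components, and let $s_E$ be the sum of the $a_{E'}$ with $E'\leq E$ over the same $D_i$. On each cell the distinct non-constant $s_E$ are lattice coordinates, and the cell is defined by inequalities $0\leq s_{E_1}\leq s_{E_2}\leq\dots\leq v_i$. So the hyperplanes $s_E\in\Z$ and $s_E-s_{E'}\in\Z$ cut all cells compatibly into unimodular simplices. This is the standard triangulation of \cite{KKMS}.

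The corresponding log blow-up $\rho:\mathcal{Y}\to\beta^*\cX'$ has local equations $x_1\cdots x_m=u$ and is an isomorphism where $u\neq0$. It is log \'etale and satisfies $R\rho_*\cO_{\mathcal{Y}}=\cO_{\beta^*\cX'}$ \cite[Thm. 11.3]{Ka}. The filtered logarithmic de Rham cohomology of $\mathcal{Y}$ is therefore the pull-back of that of $\pi$. The fibre of $\mathcal{Y}$ at $u=\varpi$ is a proper semi-stable model of $\pi^{-1}(b)$ over $\cO_L$.

Let $S$ be the $p$-adically completed divided power envelope of the map $\cO[u]\to\cO_L$, $u\mapsto\varpi$. It is a local ring containing $\cO[[u]]$. Put $r_0=n+1$. Since $\mathcal{Y}\otimes S$ is a log smooth lifting of our model, the log crystalline cohomology of the model over $S$ in degree $n$ is
\[
\cM=\beta^*\cH\otimes S,\qquad \Fil^{r_0}\cM=\sum_j\beta^*F^j\otimes\Fil^{r_0-j}S.
\]
Its monodromy operator is $\nabla(u\,d/du)$, up to sign.

The ramification index of $L$ times $r_0$ is less than $p-1$, so two theorems of Caruso apply. First, $\cM/p^m$ belongs to Breuil's category of torsion modules, and the functor $T_{\mathrm{st}}$ takes it to $\HH^n(\pi^{-1}(b),\Z/p^m)(r_0)$ \cite[Thm. 1.1]{Ca2}. Secondly, this functor is fully faithful \cite{Ca1}. Passing to the limit over $m$, we see that the projector onto $T$ comes from an $S$-linear idempotent $e$ of $\cM$ which respects all structures.

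By Breuil's theory (\cite{Br1}, \cite{Br2}), the filtered $(\varphi,N)$-module of a representation is recovered functorially from its $S$-module. After inverting $p$, the specialization $u\mapsto0$ gives the $(\varphi,N)$-module, and $u\mapsto\varpi$ gives the filtered vector space. Thus $e$ induces idempotents of $M=\cH_x$ and of $\cH_b$ with the following properties.
\begin{enumerate}[(i)]
\item On $M$, the idempotent commutes with $\nu$, and $N$ is a non-zero multiple of the restriction of $\nu$ to $eM[1/p]$.
\item On $\cH_b$, it preserves the direct summands $F^j$. Its rank on $\mathrm{gr}^j_F\cH_b$ is the multiplicity $h_j$ of $j$ as a Hodge-Tate weight of $T$.
\item Both idempotents reduce to the same endomorphism $\bar e$ of $\cM\otimes_Sk=\cH_{\bar x}$.
\end{enumerate}
In particular, $\bar e$ preserves the Hodge filtration of $M/pM$ and has rank $h_j$ on its $j$-th graded piece.

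\subsection{The idempotent}

By (A), the module $M=\bigoplus M^j$ is graded and $\nu$ has degree $-1$. The idempotent $e$ need not preserve this grading, or even the Hodge filtration of $M$. Moreover $\nu$ may be divisible by a high power of $p$, so we cannot simply reduce modulo $p$. Instead we move $e$ inside the algebra $\cA$ of endomorphisms of $M$ which commute with $\nu$.

Since $\nu$ is homogeneous, $\cA=\bigoplus\cA_k$ is graded. It is also saturated in $\mathrm{End}(M)$. Write $e=\sum e_k$ with $e_k\in\cA_k$. As $\bar e$ preserves the filtration, $e_k\in p\cA$ for $k<0$. Hence $e_0$ is idempotent modulo $p$, and there is an idempotent $e'\in\cA_0$ congruent to it. The element
\[
\alpha=e'e+(1-e')(1-e)\in\cA
\]
is congruent modulo $p$ to $1$ plus terms of positive degree, so it is invertible. It satisfies $\alpha e=e'\alpha$. Therefore $\alpha$ is an isomorphism
\[
eM\cong e'M=\bigoplus_je'M^j
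\]
which commutes with $\nu$, and $e'M^j$ has rank $h_j$. If $\nu^r$ does not vanish on $eM$, it does not vanish on some $e'M^j$. Then $h_j,h_{j-1},\dots,h_{j-r}$ are all non-zero.

Finally, suppose that $\Sigma$ lies over $Z$ and that $h_n\neq0$. Then $\bar e$ is the identity on the line $F^n_{\bar x}$. If $\nu$ vanished on $eM$, we would have $eM\subset\cK_x$, because $\cK_x$ is saturated and contains $\ker\nu$. This would give $F^n_{\bar x}\subset\cK_{\bar x}$, contrary to (B). We have proved

\textbf{Theorem 3.}\newline
For every family $\cX\to B$ and all $n,d\geq1$ there is a bound $p_0$ with the following property. Let $p>p_0$, let $[L:\Q_p]\leq d$ and $b\in B(L)$, and let $T$ be a direct summand of the Galois module $\HH^n(X_b,\Z_p)$. If $N^r\neq0$ on $\Dpst(T\otimes\Q_p)$, then there are $r+1$ consecutive integers among the Hodge-Tate weights of $T$. In particular, $T$ is potentially crystalline if no two of its weights differ by $1$.

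Suppose moreover that the fibres are $n$-folds of Calabi-Yau type and that $Z$ lies at infinite distance. Then $p_0$ can be chosen such that $N\neq0$ whenever $b$ reduces into $Z$ and $n$ is a Hodge-Tate weight of $T$.

\section{The bad primes}

We return to a newform $f$ which occurs in $X$. Call $p$ a \emph{Steinberg prime} of $f$ if the local component of $f$ at $p$ is a twist of the Steinberg representation. In even weight this includes every prime which divides the level exactly once. By T.~Saito \cite{Sa}, the Steinberg primes are exactly those with $N\neq0$ on $\Dpst(U_p)$. At every other prime, the Weil group acts on $\Dpst(U_p)$ purely of weight $n$.

We show that a node always produces a Steinberg prime. Let $n=3$, and suppose that $X$ acquires a node at an odd prime $p$. In the notation of Section 2.2, the regular 3-form is
\[
\Omega=h(x,y,z,w)\,\frac{dx\wedge dy\wedge dz\wedge dw}{d(xy-zw)}
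\]
with a unit $h\in\cO[[x,y,z,w]]$. Put $L=\cO[1/p](\sqrt\tau)$, and let $G$ be the dagger affinoid over $L$ attached to the smooth scheme $\SL_2=\{xy-zw=1\}$. Multiplication of all four coordinates by $\sqrt\tau$ maps a strict neighbourhood of $G$ into the tube of the node, since $|\tau|<1$. It thus defines a morphism of dagger varieties $\iota:G\to X_L$.

The space $\HH^3_{\mathrm{dR}}(G)$ is the third rigid cohomology group of $\SL_2$ in characteristic $p$. It has weight 4 and is spanned by the invariant form $\omega_0$. For a function $\psi$, the class of $\psi\omega_0$ is $(\int\psi)[\omega_0]$, where $\int$ is the continuous extension of the Haar functional. Integration over $\mathrm{SU}(2)$ gives
\[
\int(xy)^i(zw)^j=(-1)^j\frac{i!\,j!}{(i+j+1)!},
\]
and all other monomials have integral $0$. Consequently
\[
[\iota^*\Omega]=\tau\Big(h(0)+\sum_{k\geq1}\frac{c_k\tau^k}{(k+1)!}\Big)[\omega_0]\qquad\text{with }c_k\in\cO.
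\]
The bracket is a unit, because $\tau\in p\cO$ and $v_p((k+1)!)\leq k/(p-1)<k$. So $[\iota^*\Omega]\neq0$.

Colmez and Nizio\l\ \cite[Thm. 1.1]{CN1} attach to every smooth dagger variety a Hyodo-Kato cohomology, with a functorial isomorphism to de Rham cohomology after extension of scalars. For $G$ it is the rigid cohomology of the special fibre. For the proper variety $X$ it is $\Dpst$ of the \'etale cohomology \cite{CN2}. Hence $\iota^*$ comes from a map of representations of the Weil group. The class of $\Omega$ spans $F^3$ and so belongs to $D_{\mathrm{dR}}(U_p)$. Thus $\Dpst(U_p)$ has a non-zero quotient of weight 4 and cannot be pure of weight 3. This proves

\textbf{Proposition 4.}\newline
Let $f$ occur in a threefold of Calabi-Yau type which acquires a node at an odd prime $p$. Then $p$ is a Steinberg prime of $f$. In particular, it divides the level.

Now let $X=X_b$ vary in a family, and let $p$ be so large that Theorem 3 applies and the fibres have no $p$-torsion in their cohomology. If $p$ is not a congruence prime, then $T=\Lambda_p\cap U_p$ is a direct summand with Hodge-Tate weights $0$ and $n\geq2$. The first part of Theorem 3 gives $N=0$. So $p$ is not a Steinberg prime, and by the second part $b$ does not reduce into $Z$. Together with Proposition 4 we obtain

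\textbf{Theorem 5.}\newline
Let $\cX\to B$ be a family of Calabi-Yau type, and let $Z$ lie at infinite distance. There is a bound $p_0$ such that, whenever a newform $f$ occurs in $X_b$ with $b\in B(\Q)$, every prime $p>p_0$ of one of the following kinds is a congruence prime.
\begin{enumerate}[(a)]
\item $p$ is a Steinberg prime of $f$.
\item $b$ reduces into $Z$ modulo $p$.
\item $X_b$ is a threefold which acquires a node at $p$.
\end{enumerate}

The attractor point $\varphi=-1/7$ of \cite{COES} and \cite{Du} illustrates such a congruence. Its two newforms have level 14 and weights 4 and 2. At $q=3,5,11,13$ their coefficients are $a_q=8,-14,-28,18$ and $b_q=-2,0,0,-4$, and in each case $a_q\equiv qb_q$ mod $7$.

\section{Serre's method}

It remains to bound the congruence primes. By Lemma 2, it suffices to find one small good prime $q$ with $R_q\neq0$. We do this with the Chebotarev density theorem, in the manner of \cite[\S8]{Se}. The analytic input is the following statement \cite[Thm. 17.1, Cor. 19.2]{Li}:
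\begin{quote}
There is an absolute constant $\theta\in[\frac12,1)$ such that no Dedekind zeta function has a zero with $\mathrm{Re}\,s>\theta$.
\end{quote}
An effective Chebotarev theorem is derived from such a half-plane in \cite{FSW}. We include the short argument for the case at hand.

Let $f$ occur in $X$, and let $\Delta$ be the product of the bad primes of $X$. By Chebyshev's estimate there is a good prime $\ell\geq n+2$ with $\ell\ll_n\log3\Delta$. Let $\bar U$ and $\bar V$ be reductions modulo $\ell$ of $U_\ell$ and $V_\ell$. By Fontaine-Laffaille theory \cite{FL}, the inertia group at $\ell$ acts on their constituents through characters
\[
\omega_h^{-(i_0+i_1\ell+\dots+i_{h-1}\ell^{h-1})}.
\]
Here $\omega_h$ is a fundamental character of some common level $h$, and the digits $i_j$ are Hodge-Tate weights. They lie in $\{0,n\}$ for $\bar U$ and in $\{1,\dots,n-1\}$ for $\bar V$. As all digits are at most $\ell-2$, no character appears in both. Choose $\sigma$ in the inertia group such that $\omega_h(\sigma)$ generates $\mathbb{F}_{\ell^h}^\times$. Then $\sigma$ has no common eigenvalue on $\bar U$ and $\bar V$.

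Let $K$ now denote the field cut out by $\bar U\oplus\bar V$, and regard $\sigma$ as an element of $\mathrm{Gal}(K/\Q)$. If $q\nmid\ell\Delta$ and $\Frob_q$ is conjugate to $\sigma^{\pm1}$, then $R_q\not\equiv0$ mod $\ell$. The field $K$ has degree $m\leq\ell^{\,b_n^2}$ and is unramified outside $\ell\Delta$. By \cite[Prop. 6]{Se}, its discriminant satisfies
\[
\log|d_K|\leq\mathcal{L},\qquad\text{where }\mathcal{L}=m\log(m\ell\Delta).
\]
Let $E$ be the fixed field of $\sigma$. The Hecke $L$-functions of the characters $\chi$ of $\mathrm{Gal}(K/E)$ have product $\zeta_K$, so they do not vanish for $\mathrm{Re}\,s>\theta$. Fix a smooth function $w\geq0$ with support in $[1,2]$ and integral $1$. The explicit formula and the usual bound for the number of zeros in a strip of height one \cite{LO} give, for $x\geq2$,
\[
\sum_{\mathfrak a}\Lambda_E(\mathfrak a)\chi(\mathfrak a)\,w(\mathrm{N}\mathfrak a/x)
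=\delta_{\chi,1}\,x+O\big(x^\theta(\log(|d_E|\,\mathrm{N}\mathfrak f_\chi)+[E:\Q])\big).
\]
Here $\Lambda_E$ is the von Mangoldt function of $E$ and $\mathfrak f_\chi$ is the conductor of $\chi$.

Multiply by $\bar\chi(\sigma)$ and sum over $\chi$. By the conductor-discriminant formula, the right hand side becomes $x+O(x^\theta\mathcal{L})$. On the left, the ideals which are not primes of degree one, or not prime to $\ell\Delta$, contribute $O(m(x^{1/2}+\log\ell\Delta))$. Any other ideal contributes only if its Artin symbol is $\sigma$. Taking for $x$ a large constant times $\mathcal{L}^{1/(1-\theta)}$, we find a prime $q\leq2x$ of the required kind. Since $\mathcal{L}$ is bounded by a constant times a power of $\log3\Delta$, Lemma 2 yields

\textbf{Proposition 6.}\newline
Let a newform occur in an $n$-fold $X$ of Calabi-Yau type over $\Q$, and let $\Delta$ be the product of the bad primes of $X$. Then the product of the congruence primes is at most $C(\log3\Delta)^C$, where $C$ depends only on $n$ and $b_n$.

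\section{The finiteness theorems}

\subsection{Arbitrary families}

Theorem 5 and Proposition 6 immediately bound the product of the Steinberg primes. Suppose further that all bad primes of $X_b$ outside a fixed finite set are of the kinds listed in Theorem 5. Then $\Delta$ is at most a constant times the product of the congruence primes, so
\[
\Delta\ll(\log3\Delta)^C.
\]
Hence $\Delta$ is bounded. The irreducible representations $U_2$ are then unramified outside a fixed finite set, and their traces are integers satisfying the Weil bounds. By Faltings' lemma \cite[proof of Satz 5]{Fa}, there are only finitely many of them. We obtain

\textbf{Theorem 7.}\newline
Let $\cX\to B$ be a family of Calabi-Yau type.
\begin{enumerate}[(a)]
\item There is a constant $C$ such that, whenever a newform $f$ occurs in $X_b$ with $b\in B(\Q)$, the product of the Steinberg primes of $f$ is at most $C(\log3\Delta)^C$. Here $\Delta$ is the product of the bad primes of $X_b$.
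\item Fix a finite set of primes and a subvariety $Z$ at infinite distance. Only finitely many newforms occur in those rational fibres whose bad primes outside this set are all of the kinds listed in Theorem 5.
\end{enumerate}

In particular, in any family of Calabi-Yau threefolds only finitely many newforms of squarefree level occur in fibres all of whose bad primes divide the level. Likewise, only finitely many newforms occur in the smooth quintics over $\Q$ which have an integral equation all of whose singular reductions, outside a fixed finite set of primes, contain a node.

We have not shown that an arbitrary family contains only finitely many newforms. Theorem 7 locates the remaining difficulty: it lies in the bad primes at which the degeneration is at finite distance, has no node, and does not make $f$ Steinberg.

\subsection{The fibre products}

For the fibre products this difficulty does not arise. Suppose that a newform occurs in $\tilde W_g$ with $g\in\PGL_2(\Q)$. Choose $p_0$ so large that Proposition 1 holds for $p>p_0$, as does Theorem 5 for each of the finitely many families formed by the $\tilde W_g$. Let $\Delta'$ be the product of the primes $p>p_0$ for which case (c) of Proposition 1 fails. These primes fall under case (a) or (b), so they are congruence primes by Theorem 5. They include all bad primes of $\tilde W_g$ above $p_0$. Proposition 6 gives
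\[
\Delta'\ll(\log3\Delta')^C,
\]
with constants depending only on $Y$ and $Y'$. Hence case (c) holds outside a finite set of primes which does not depend on $g$.

Fix three cusps of $Y$, and let $a'\in A'$. Either $g(a')$ is a cusp of $Y$, or it is incongruent to the three cusps at all primes outside this finite set. In the second case let $\lambda$ be the cross ratio of the four points. Both $\lambda$ and $1-\lambda$ are units outside the finite set, in the number field generated by $A$ and $A'$. By the theorem of Siegel and Mahler on the unit equation, there are only finitely many such $\lambda$. So there are finitely many possibilities for each $g(a')$. As $g$ is determined by the images of three points, we have proved

\textbf{Theorem 8.}\newline
Let $Y$ and $Y'$ be semi-stable rational elliptic surfaces with section over $\Q$. There are only finitely many $g\in\PGL_2(\Q)$ such that a newform of weight 4 occurs in the resolved fibre product $\tilde W_g$. In particular, the twisted fibre products of $Y$ and $Y'$ over $\Q$ realize only finitely many newforms of weight 4, and only finitely many primes divide their levels.

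\end{document}
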